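\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}

\title[Higher Chow groups and refined unramified cohomology]{A short proof of the exact sequence relating higher Chow groups and refined unramified cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

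\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kok and Zhou which places the higher cycle class map with finite coefficients in a long exact sequence with refined unramified cohomology. We show that a higher Chow group with finite coefficients is the image of one map between \'etale Borel--Moore homology groups of subschemes of bounded dimension. The exact sequence is then read off from \'etale localization. The cycle class map for singular schemes is constructed directly, without categories of motives, and the argument applies to every separated scheme of finite type over a field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The refined unramified cohomology groups of Schreieder \cite{Sch23} interpolate between unramified cohomology and \'etale cohomology, and they control the kernel and cokernel of cycle class maps on Chow groups. Kok and Zhou \cite[Theorem 1.1]{KZ} proved that they play the same role for Bloch's higher Chow groups with finite coefficients, on quasi-projective equi-dimensional schemes which may be singular. Their theorem extends an exact sequence of Jannsen and Saito for Kato homology over finite fields \cite[Lemma 6.2]{JS}. The purpose of this paper is to give a simpler proof, which also makes the two hypotheses on the scheme unnecessary.

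\begin{thm}[= Theorem \ref{thm-main}]\label{thm-intro}
Let $X$ be a separated scheme of finite type and dimension $d$ over a field $k$, and let $M\coloneqq\Z/m\Z$ with $m$ invertible in $k$. For every integer $b$ there is a long exact sequence
\begin{multline}\label{equ-main}
\cdots\to\CH^b(X,n;M)\xrightarrow{\cl}H^{2b-n}(X,M(b))\\
\xrightarrow{\mathrm{restr.}}H^{2b-n}_{b-n-1,\nr}(X,M(b))\xrightarrow{\theta}\CH^b(X,n-1;M)\to\cdots,
\end{multline}
where $\CH^b\coloneqq\CH_{d-b}$ and $H^i(X,M(b))\coloneqq H^{\BM}_{2d-i}(X,M(d-b))$ is \'etale Borel--Moore homology. The sequence is compatible with proper pushforward, with flat pull-back, and with pull-back between smooth projective varieties.
\end{thm}

For smooth $X$ the map $\cl$ is Bloch's cycle class map. For quasi-projective equi-dimensional $X$ the maps $\cl$ and $\theta$ are those of \cite{KZ}; see Section \ref{sec-comparison}.

Our starting point is that a generator of Bloch's complex $z_r(X,\bullet)$ in degree $n$ has dimension $r+n$, and so lies over a closed subset of $X$ of dimension at most $r+n$. A boundary needs one more dimension. These are exactly the dimensions in which the Beilinson--Lichtenbaum theorem makes $\cl$ surjective and injective, respectively. This gives the following formula.

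\begin{prop}[= Proposition \ref{prop-image}]
With $Z$ running through closed subsets of $X$, the cycle class map induces an isomorphism
\[
\CH_r(X,n;M)\cong\im\Big(\varinjlim_{\dim Z\leq r+n}H^{\BM}_{2r+n}(Z,M(r))\to\varinjlim_{\dim Z\leq r+n+1}H^{\BM}_{2r+n}(Z,M(r))\Big).
\]
\end{prop}

Refined unramified cohomology is by definition an image of the same kind, with $X\setminus Z$ in place of $Z$. So all three terms of \eqref{equ-main} become \'etale groups, and exactness follows at once from the \'etale localization sequence (Lemma \ref{lem-formal}).

Let us compare this with earlier proofs. In \cite{KZ} the map $\cl$ is obtained from the realization of $cdh$-motives in $h$-motives. This requires the six operations for motives, the comparison of Suslin and Kelly between Bloch's complex and equidimensional cycles, and a comparison of the result with the map of Geisser and Levine. Exactness is then proved by diagram chases with refined higher Chow groups. We need none of these steps. We obtain $\cl$ by running the construction of Bloch \cite[Section 4]{Blo86b} and Geisser--Levine \cite{GL} with the dualizing complex in place of $\mu_m^{\otimes b}$. We do keep one step of \cite{KZ}, the induction which carries the Beilinson--Lichtenbaum theorem over to singular schemes, and we prove it in Corollary \ref{cor-BL}. Alexandrou and Schreieder \cite[Corollary 1.3]{AS} gave a second proof for smooth $X$, by using Gersten resolutions to compute the cohomology of truncated complexes. Their result includes coefficients divisible by the characteristic, which ours does not, but it does not cover singular schemes.

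The idea of describing truncations by images has a history. For smooth varieties and their motives, Bondarko expressed torsion motivic cohomology through ``virtual $t$-truncations'' of \'etale cohomology \cite[Section 7.5]{Bon10a}, \cite{Bon10b}. Proposition \ref{prop-image} is an elementary Borel--Moore counterpart of his formulas. Lemma \ref{lem-formal} is a classical piece of the algebra of exact couples (cf.\ \cite{EM}).

The results we quote are collected in Section \ref{sec-homology}. They are the formalism of \'etale homology, the basic properties of Bloch's complex, and the Beilinson--Lichtenbaum theorem for smooth varieties. The last one cannot be avoided, since it is a special case of Theorem \ref{thm-intro}. Section \ref{sec-cycle} constructs $\cl$, and Section \ref{sec-les} proves the theorem.

\subsection{Notations and Conventions}
\begin{itemize}
\item Schemes are separated and of finite type over $k$. Closed subsets carry the reduced structure, and $\dim\emptyset=-\infty$.
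\item Smooth schemes are equi-dimensional, and flat morphisms have constant relative dimension.
\item We write $M(b)\coloneqq\mu_m^{\otimes b}$. Sheaves are \'etale sheaves of $M$-modules unless stated otherwise.
\item We fix an integer $r$, the dimension of the cycles, and suppress it from the notation. A pull-back of relative dimension $e$ replaces $r$ by $r+e$. In Theorem \ref{thm-intro} one takes $r=d-b$.
\end{itemize}

\section{Two Homology Theories}\label{sec-homology}

\subsection{Borel--Moore Homology and Refined Unramified Cohomology}
For a scheme $a\colon X\to\Spec k$ we put
\[
D_X\coloneqq a^!M(-r)[-2r],\qquad H_n(X)\coloneqq H^{-n}(X,D_X)=H^{\BM}_{2r+n}(X,M(r)).
\]
If $X$ is smooth of dimension $r+b$, then $D_X=M(b)[2b]$. Pushforward along a proper morphism $f\colon X\to Y$ is induced by the counit $Rf_*D_X\to D_Y$. Pull-back along a flat morphism $g\colon X'\to X$ is induced by the morphism $g^*D_X\to D_{X'}$ coming from the trace map \cite[XVIII]{SGA4}. These morphisms of complexes commute with smooth base change. Both operations respect the localization sequences
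\[
\cdots\to H_n(Z)\to H_n(X)\to H_n(X\setminus Z)\xrightarrow{\partial}H_{n-1}(Z)\to\cdots.
\]

With $Z$ running through the closed subsets of $X$ of dimension at most $p$, we set
\[
H_n(X_{\leq p})\coloneqq\varinjlim_Z H_n(Z),\qquad H_n(X_{>p})\coloneqq\varinjlim_Z H_n(X\setminus Z).
\]
Passing to the limit gives exact sequences
\begin{equation}\label{equ-loc}
\cdots\to H_n(X_{\leq p})\xrightarrow{\iota}H_n(X)\xrightarrow{\rho}H_n(X_{>p})\xrightarrow{\partial}H_{n-1}(X_{\leq p})\to\cdots.
\end{equation}
The sequence for $p$ maps to the sequence for $p+1$. We denote all these transition maps by $t$; on $H_n(X)$ the map $t$ is the identity.

\begin{define}\label{def-LR}
We put
\begin{align*}
L_n(X)&\coloneqq\im\big(t\colon H_n(X_{\leq r+n})\to H_n(X_{\leq r+n+1})\big),\\
R_n(X)&\coloneqq\im\big(t\colon H_n(X_{>r+n-1})\to H_n(X_{>r+n})\big).
\end{align*}
\end{define}

Suppose $r=d-b$ with $d=\dim X$. In the notation of \cite[Definition 5.1]{Sch23}, the group $H_n(X_{>p})$ is $H^{2b-n}(F_{d-p-1}X,M(b))$. Therefore
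\begin{equation}\label{equ-dictionary}
H_n(X)=H^{2b-n}(X,M(b)),\qquad R_n(X)=H^{2b-n}_{b-n-1,\nr}(X,M(b)).
\end{equation}

An element $[\alpha]\in R_n(X)$ is thus represented by some $\alpha\in H_n(X\setminus Z)$ with $\dim Z\leq r+n-1$. The operations on $R_n$ are computed on representatives.
\begin{itemize}
\item For proper $f\colon X\to Y$, one restricts $\alpha$ to $X\setminus f^{-1}f(Z)$ and pushes it forward to $Y\setminus f(Z)$.
\item For flat $g\colon X'\to X$, one has $g^*[\alpha]=[g^*\alpha]$.
\item For a morphism $g\colon X'\to X$ of smooth projective varieties, every class has a representative for which both $Z$ and $g^{-1}Z$ have codimension at least $b-n+1$. For such a representative, $g^*[\alpha]=[g^*\alpha]$. This is the pull-back of Schreieder \cite[Corollary 6.9]{Sch24}.
\end{itemize}

We shall use the following standard properties of fundamental classes.

\begin{prop}[{\cite[Cycle, Section 2.3]{SGA45}, \cite{Lau}}]\label{prop-fundamental}
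Let $k$ be perfect and let $W$ be a scheme with $\dim W\leq s$.
\begin{itemize}
\item[(a)] The group $H^{\BM}_q(W,M(s))$ vanishes for $q>2s$. The fundamental classes of the $s$-dimensional components of $W$ form an $M$-basis of $H^{\BM}_{2s}(W,M(s))$.
\item[(b)] The class of a cycle commutes with proper pushforward and flat pull-back.
\item[(c)] If $W$ is closed in a smooth scheme $P$ of dimension $s+c$, the class of a cycle in $H^{\BM}_{2s}(W,M(s))=H^{2c}_W(P,M(c))$ is its cycle class with supports. It commutes with pull-back along any morphism of smooth schemes $P'\to P$ under which the preimage of $W$ has codimension at least $c$.
\end{itemize}
\end{prop}

Part (a) follows from localization, by removing a closed subset of dimension less than $s$ with smooth complement. It shows that (b) and (c) can be checked over the algebraic closure of $k$.

\subsection{Higher Chow Groups}
A closed subset $W\subset X\times\Delta^n$ is \emph{admissible} if
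\[
\dim\big(W\cap(X\times F)\big)\leq r+\dim F
\]
for every face $F$ of $\Delta^n$, including $\Delta^n$ itself. The group $z_r(X,n)$ is free on the irreducible admissible subsets of dimension $r+n$, and the differential is the alternating sum of the intersections with the codimension one faces \cite{Blo86a}. We put
\[
z(X)\coloneqq z_r(X,\bullet)\otimes M,\qquad C_n(X)\coloneqq H_n(z(X))=\CH_r(X,n;M).
\]
Proper pushforward and flat pull-back of cycles are chain maps.

\begin{thm}[{Localization; \cite{Blo94}, \cite[Theorem 1.7]{Lev01}}]\label{thm-localization}
For every scheme $X$ and closed subset $Z$, restriction $z(X)/z(Z)\to z(X\setminus Z)$ is a quasi-isomorphism.
\end{thm}

\begin{thm}[{Beilinson--Lichtenbaum; \cite{SV}, \cite[Corollary 1.2]{GL}, \cite{Voe}}]\label{thm-BL}
For a smooth quasi-projective scheme $U$, Bloch's map $\CH^b(U,n;M)\to H^{2b-n}(U,M(b))$ is bijective for $n\geq b$ and injective for $n=b-1$.
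\end{thm}

For $b<0$ this statement is trivial, since the source vanishes and so does the target when $n\geq b$.

\subsection{Reduction to a Perfect Field}\label{sec-perfect}
Suppose that $k$ is imperfect, with perfect closure $k'$. The morphism $X_{k'}\to X$ is a universal homeomorphism, so it induces isomorphisms on $H_n$, $L_n$ and $R_n$. It also induces a bijection between the generators of the two cycle complexes. The pull-back of a generator is the corresponding generator multiplied by a power of the characteristic, which is a unit in $M$. Hence $z(X)\cong z(X_{k'})$.

All pushforwards, pull-backs and boundary maps considered here commute with this base change, as does Bloch's map for smooth schemes. We may therefore define $\cl$ over $k$ by transport from $k'$, and \emph{we assume from now on that $k$ is perfect}.

\section{The Higher Cycle Class Map}\label{sec-cycle}

\subsection{Construction}
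Pull $D_X$ back to the big \'etale site of $X$, and choose a bounded below injective resolution $I_X$ there. For an $X$-scheme $Y$ and a closed subset $W\subset Y$, the complex $\Gamma_W(Y,I_X)$ computes cohomology with supports in $W$ of the pull-back of $D_X$. It is strictly functorial in $(Y,W)$. We define
\[
A_n\coloneqq\varinjlim_W\tau^{\leq0}\Gamma_W(X\times\Delta^n,I_X)\ \subset\ E_n\coloneqq\Gamma(X\times\Delta^n,I_X),
\]
where $W$ runs through the admissible subsets. The face maps make $A_\bullet$ and $E_\bullet$ into semi-simplicial complexes. Let $A(X)$ and $E(X)$ be their total complexes, formed with direct sums and with $E_n^q$ in homological degree $n-q$. Let $B(X)\coloneqq E_0=\Gamma(X,I_X)$, whose $n$-th homology is $H_n(X)$.

\begin{lem}\label{lem-zigzag}
There is a diagram of chain maps
\begin{equation}\label{equ-zigzag}
z(X)\xleftarrow{\ \sim\ }A(X)\longrightarrow E(X)\xleftarrow{\ \sim\ }B(X),
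\end{equation}
in which the two outer arrows are quasi-isomorphisms and the last two arrows are the inclusions.
\end{lem}

\begin{proof}
The total complexes are exhaustively filtered by the simplicial degree $n\geq0$. Hence a map which is a quasi-isomorphism for each $n$ induces a quasi-isomorphism of total complexes.

By homotopy invariance \cite[XV, 2.2]{SGA4}, pull-back $E_0\to E_n$ is a quasi-isomorphism. The constant semi-simplicial complex with value $E_0$ has simplicial differentials alternately $0$ and $\id$, so its total complex is quasi-isomorphic to $E_0$. This settles the right arrow.

Since $\Delta^n$ is smooth of dimension $n$, we have
\[
H^q_W(X\times\Delta^n,I_X)=H^{\BM}_{2(r+n)-q}(W,M(r+n)).
\]
An admissible $W$ has dimension at most $r+n$. By Proposition \ref{prop-fundamental}(a), the complex $A_n$ has cohomology only in degree $0$, and $H^0(A_n)=z_r(X,n)\otimes M$. The projections $A_n\to H^0(A_n)$ give the left arrow, once we know that the face maps act on $H^0(A_\bullet)$ by intersection of cycles.

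This is an equality of multiplicities, so it is local on $X$. We may thus assume that there is a closed immersion $i\colon X\to P$ with $P$ smooth, say of dimension $r+c$. The counit $i_*D_X\to D_P=M(c)[2c]$ identifies $H^0_W(X\times\Delta^n,I_X)$ with $H^{2c}_W(P\times\Delta^n,M(c))$, compatibly with the face maps. Now apply Proposition \ref{prop-fundamental}(c) to the faces $P\times\Delta^{n-1}\to P\times\Delta^n$.
\end{proof}

\begin{define}
The \emph{higher cycle class map} $\cl=\cl_n\colon C_n(X)\to H_n(X)$ is the map induced on homology by \eqref{equ-zigzag}.
\end{define}

For smooth $X$ of dimension $r+b$, the complex $I_X$ is a functorial resolution of $M(b)[2b]$, and \eqref{equ-zigzag} is the construction of Bloch's map in \cite[Section 4]{Blo86b} and \cite{GL}.

\subsection{Functoriality}

\begin{prop}\label{prop-functorial}
The map $\cl$ is independent of the choice of $I_X$. It commutes with proper pushforward, flat pull-back and the boundary maps of localization sequences.
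\end{prop}

\begin{proof}
Let $f\colon X\to Y$ be proper. By proper base change, $f_*I_X$ represents the pull-back of $Rf_*D_X$ to the big site of $Y$. As $I_Y$ is a bounded below complex of injectives, the counit is represented by a chain map $f_*I_X\to I_Y$. This chain map sends sections with support in $W\subset X\times\Delta^n$ to sections with support in $(f\times\id)(W)$, which is admissible when $W$ is. So it maps the diagram \eqref{equ-zigzag} for $X$ to the one for $Y$. On $B$ it induces $f_*$ by definition, and on $z$ it induces pushforward of cycles by Proposition \ref{prop-fundamental}(b). The case $f=\id$ shows the independence of $I_X$.

For flat $g\colon X'\to X$, represent $g^*D_X\to D_{X'}$ by a chain map $I_X|_{X'}\to I_{X'}$. Preimages of admissible subsets are admissible, so the same argument applies.

Finally, let $Z\subset X$ be closed with complement $U$, and take $I_U\coloneqq I_X|_U$. For each $F\in\{z,A,E,B\}$, the chain maps $F(Z)\to F(X)\to F(U)$ just constructed have composite zero. We obtain maps
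\begin{equation}\label{equ-cone}
\Cone\big(F(Z)\to F(X)\big)\to F(U)
\end{equation}
which commute with \eqref{equ-zigzag}. They are quasi-isomorphisms for $F=z$ by Theorem \ref{thm-localization} and for $F=B$ by \'etale localization, hence also for $F=A$ and $F=E$. The boundary maps are induced by the inverse of \eqref{equ-cone} followed by the projection of the cone to $F(Z)[1]$. They therefore commute with $\cl$.
\end{proof}

\begin{cor}[{cf.\ \cite[Corollary 4.7]{KZ}}]\label{cor-BL}
If $\dim X\leq r+n$, then $\cl_n$ is surjective and $\cl_{n-1}$ is injective on $X$.
\end{cor}

\begin{proof}
We use Noetherian induction, and we may assume that $X$ is reduced and non-empty. Choose a non-empty smooth affine open $U\subset X$, with complement $Z$. The assertion holds for $Z$ by induction. It holds for $U$ by Theorem \ref{thm-BL}, because $\dim U-r\leq n$. By Proposition \ref{prop-functorial}, $\cl$ maps the exact sequence
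\[
C_n(Z)\to C_n(X)\to C_n(U)\to C_{n-1}(Z)\to C_{n-1}(X)\to C_{n-1}(U)
\]
to the corresponding sequence for $H$. The four lemma for the first four terms gives the surjectivity, and the four lemma for the last four terms gives the injectivity.
\end{proof}

The next lemma is needed only for the compatibility of \eqref{equ-main} with pull-back between smooth projective varieties.

\begin{lem}\label{lem-pullback}
Let $g\colon X'\to X$ be a morphism of smooth schemes, let $Z\subset X$ be closed, and put $Z'\coloneqq g^{-1}Z$. Take cycles of the same codimension $b$ on $X$ and $X'$. Then there is a map $g^*\colon C_n(Z)\to C_n(Z')$ which is compatible with the usual pull-back $C_n(X)\to C_n(X')$ and, via $\cl$, with the pull-back
\[
H_n(Z)=H^{2b-n}_Z(X,M(b))\to H^{2b-n}_{Z'}(X',M(b))=H_n(Z').
\]
\end{lem}

\begin{proof}
Both $D_X$ and $D_{X'}$ equal $M(b)[2b]$, so we can take $I_{X'}\coloneqq I_X|_{X'}$. For an open $V\subset X$, form \eqref{equ-zigzag} using only those admissible subsets of $V\times\Delta^n$ whose preimage in $g^{-1}V\times\Delta^n$ is admissible. This diagram maps to the one for $V$ by inclusion, and to the one for $g^{-1}V$ by pull-back. On the terms $z$, the second map is pull-back of cycles by Proposition \ref{prop-fundamental}(c).

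The moving lemma \cite[Part I, Section II.3.5]{Lev98} says that the inclusion is a quasi-isomorphism on the terms $z$ when $V$ is affine. It is therefore a quasi-isomorphism on all four terms after Zariski sheafification in $V$. Inverting it is the usual definition of $g^*$ on higher Chow groups.

Now take Zariski hypercohomology with supports in $Z$ and $Z'$. The four terms satisfy localization \eqref{equ-cone}, and hence Zariski descent. So the diagrams for $X$ and $X'$ yield the maps $\cl$ of $Z$ and $Z'$, and pull-back gives the required map between them.
\end{proof}

\section{The Long Exact Sequence}\label{sec-les}

We first establish the sequence with $L_n(X)$ in place of the higher Chow group, and then identify the two groups.

\begin{lem}\label{lem-formal}
The maps in \eqref{equ-loc} restrict to an exact sequence
\[
\cdots\to L_n(X)\xrightarrow{\iota}H_n(X)\xrightarrow{\rho}R_n(X)\xrightarrow{\partial}L_{n-1}(X)\xrightarrow{\iota}H_{n-1}(X)\to\cdots.
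\]
\end{lem}

\begin{proof}
Put $p\coloneqq r+n$, so that $R_n(X)\subset H_n(X_{>p})$ and $L_{n-1}(X)\subset H_{n-1}(X_{\leq p})$. The maps land in these subgroups because $\rho=t\rho$ and $\partial t=t\partial$.

\emph{Exactness at $H_n(X)$.} Since $\iota t=\iota$, the image of $L_n(X)$ equals the image of $H_n(X_{\leq p})$. By \eqref{equ-loc} this is the kernel of $\rho$.

\emph{Exactness at $R_n(X)$.} The kernel of $\partial$ on the whole of $H_n(X_{>p})$ is the image of $\rho$.

\emph{Exactness at $L_{n-1}(X)$.} We have $\iota\partial=0$. Conversely, let $\beta\in H_{n-1}(X_{\leq p-1})$ satisfy $\iota(t\beta)=0$. Then $\iota\beta=0$, so $\beta=\partial\alpha$ for some $\alpha\in H_n(X_{>p-1})$. Hence $t\beta=\partial(t\alpha)$ with $t\alpha\in R_n(X)$.
\end{proof}

\begin{prop}\label{prop-image}
There is an isomorphism $\Phi\colon C_n(X)\xrightarrow{\sim}L_n(X)$ with $\iota\circ\Phi=\cl$. If $i\colon Z\to X$ is closed with $\dim Z\leq r+n$ and $\gamma\in C_n(Z)$, then $\Phi(i_*\gamma)$ is the image of $\cl(\gamma)$.
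\end{prop}

\begin{proof}
Let $z(X_{\leq p})\subset z(X)$ be the union of the subcomplexes $z(Z)$ with $\dim Z\leq p$, and let $C_n(X_{\leq p})=\varinjlim_ZC_n(Z)$ be its homology. A generator of $z(X)$ of degree $j$ has dimension $r+j$, so the closure of its projection to $X$ has dimension at most $r+j$. Hence $z(X_{\leq p})$ and $z(X)$ coincide in degrees $j\leq p-r$. This gives the surjection and the isomorphism in the top row of the diagram
\[
\begin{tikzcd}
C_n(X_{\leq r+n})\ar[r,two heads]\ar[d,two heads,"\cl"']&C_n(X_{\leq r+n+1})\ar[r,"\sim"]\ar[d,hook,"\cl"]&C_n(X)\ar[d,"\cl"]\\
H_n(X_{\leq r+n})\ar[r,"t"]&H_n(X_{\leq r+n+1})\ar[r,"\iota"]&H_n(X),
\end{tikzcd}
\]
which commutes by Proposition \ref{prop-functorial}. By Corollary \ref{cor-BL}, the left vertical map is surjective and the middle one is injective. The middle map is therefore an isomorphism onto the image of $t$, which is $L_n(X)$. We let $\Phi$ be its composite with the inverse of the top right arrow.
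\end{proof}

We now define
\[
\theta\coloneqq\Phi^{-1}\circ\partial\colon R_n(X)\to C_{n-1}(X).
\]
Explicitly, let $\alpha\in H_n(X\setminus Z)$, where $i\colon Z\to X$ is closed and $\dim Z\leq r+n-1$. By Corollary \ref{cor-BL} there is a $\gamma\in C_{n-1}(Z)$ with $\cl(\gamma)=\partial\alpha$, and Proposition \ref{prop-image} gives
\begin{equation}\label{equ-theta}
\theta[\alpha]=i_*\gamma.
\end{equation}

\begin{thm}\label{thm-main}
For every scheme $X$ and every integer $b$, the sequence \eqref{equ-main} is exact. It is compatible with proper pushforward, with flat pull-back, and with pull-back between smooth projective varieties.
\end{thm}

\begin{proof}
Take $r=\dim X-b$. By \eqref{equ-dictionary} and Proposition \ref{prop-image}, the sequence \eqref{equ-main} is the exact sequence of Lemma \ref{lem-formal}.

The map $\cl$ commutes with the three operations by Proposition \ref{prop-functorial} and Lemma \ref{lem-pullback}. The restriction map commutes with them by their description on representatives. It remains to treat $\theta$. Let $\alpha$, $Z$ and $\gamma$ be as in \eqref{equ-theta}.

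If $f\colon X\to Y$ is proper, then $\dim f(Z)\leq r+n-1$. The representative of $f_*[\alpha]$ on $Y\setminus f(Z)$ has boundary
\[
f_*\partial\alpha=f_*\cl(\gamma)=\cl(f_*\gamma)\in H_{n-1}(f(Z)).
\]
By \eqref{equ-theta}, we get $\theta f_*[\alpha]=f_*\theta[\alpha]$.

Let $g\colon X'\to X$ be flat, or a morphism of smooth projective varieties, and let $e$ be its relative dimension. We may assume that $\dim g^{-1}Z\leq r+e+n-1$. This is automatic in the first case, and in the second case it holds for the representatives which define $g^*[\alpha]$. By Proposition \ref{prop-functorial}, respectively Lemma \ref{lem-pullback}, we have
\[
\partial g^*\alpha=g^*\partial\alpha=g^*\cl(\gamma)=\cl(g^*\gamma)\in H_{n-1}(g^{-1}Z).
\]
Again \eqref{equ-theta} gives $\theta g^*[\alpha]=g^*\theta[\alpha]$.
\end{proof}

\section{Comparison with the Motivic Construction}\label{sec-comparison}

We finish by checking that our sequence has the same maps as the one in \cite{KZ}. The proof of Theorem \ref{thm-main} does not depend on this section.

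\begin{prop}\label{prop-unique}
Let $\cl'\colon C_n(X)\to H_n(X)$ be homomorphisms, defined for all $n$ and all quasi-projective equi-dimensional $X$. Suppose that they commute with the boundary maps of localization sequences and agree with Bloch's map for smooth $X$. Then $\cl'=\cl$.
\end{prop}

\begin{proof}
Embed $X$ as a closed subscheme of a smooth quasi-projective scheme $P$, and choose a positive integer $N>r+n$. By homotopy invariance \cite[Theorem 2.1]{Blo86a},
\[
C_n(P\times\A^N)\cong\CH_{r-N}(P,n;M)=0,
\]
since the generators in degree $n$ on the right would have negative dimension. Let $V$ be the complement of $X\times\{0\}$ in $P\times\A^N$. Then $\partial\colon C_{n+1}(V)\to C_n(X)$ is surjective. As $V$ is smooth, we have $\cl'\circ\partial=\partial\circ\cl'=\partial\circ\cl=\cl\circ\partial$.
\end{proof}

\begin{rem}
The map obtained in \cite{KZ} from the realization functor has these two properties by \cite[Proposition 4.9]{KZ}, so it coincides with ours. The connecting map of \cite[Theorem 1.1]{KZ} is defined by the formula \eqref{equ-theta}, so it coincides with $\theta$.
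\end{rem}

\end{document}
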